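\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem*{remark}{\sc Remark}
\newtheorem*{example}{\sc Example}
\newtheorem*{question}{\sc Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Newt}{\mathop{\rm Newt}\nolimits}

\begin{document}

\begin{center}
{\Large\textbf{Tropical fans of small mixed degree:\\ fibrations and minimal models.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

A. Fink proved in \cite{fink} that a $k$-dimensional tropical fan $F$ in $\R^n$ is the Bergman fan of a matroid if and only if
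$$\max(0,x_1,\ldots,x_n)^k\cdot F=1.$$
If the $k$ equal factors are replaced with arbitrary tropical polynomials $T_1,\ldots,T_k$, the equation $T_1\cdots T_k\cdot F=1$ has infinitely many essentially different solutions. For instance (see \cite{li}), the plane curve with the rays $(1,0)$, $(0,1)$, $(-1,q)$ of weight 1 and the ray $(0,-1)$ of weight $q+1$ meets $\max(0,x)$ once, whatever $q$ is. A. Esterov conjectured that, for fans obeying the Hodge index inequality, every solution either fibers over a solution of smaller dimension, or projects to one of finitely many minimal models. The conjecture is stated in L. Li's paper \cite{li}, where it is proved for surfaces and in two other special cases.

We prove this conjecture in every dimension, and with an arbitrary positive intersection number in place of 1 (Theorem \ref{main}). We also describe the minimal models of degree 1. Their Newton polytopes are faces of a standard simplex, and the fan is a Bergman fan unless the polytopes split into groups with complementary spans (Theorem \ref{one}).

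The main tool is that the Hodge index inequality makes a fan behave under projections like an irreducible variety: the image is again a tropical fan, and all complete intersections of the appropriate dimension project to its multiples (Theorem \ref{proj}). This is proved in Section 2. Sections 3 and 4 contain the proofs of the two main theorems.

\textbf{Esterov's conjecture.} A \textit{tropical $k$-fan} is a non-empty balanced rational fan of pure dimension $k\geqslant1$ with positive integer weights, considered up to subdivision. It is \textit{spanning} if its support $|F|$ spans the ambient space. A \textit{regular function} is a function $T=\max(0,\ell_1,\ldots,\ell_q)$ with integer linear forms $\ell_i$, and $\Newt T$ is the convex hull of $0,\ell_1,\ldots,\ell_q$. The corner locus of $T$ on $F$ is denoted by $T\cdot F$, and a 0-dimensional cycle is identified with its weight.

By a \textit{tuple} $(T_1,\ldots,T_k,F)$ we mean $k$ regular functions and a tropical $k$-fan. Its \textit{degree} is the integer $T_1\cdots T_k\cdot F$. Tuples are \textit{isomorphic} if they differ by an isomorphism of the ambient lattices.

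\begin{definition}
A tropical $k$-fan $F$ is a \textit{Hodge fan} if
$$(A\cdot B\cdot Z)^2\geqslant(A\cdot A\cdot Z)(B\cdot B\cdot Z),\qquad Z=A_1\cdots A_{k-2}\cdot F,$$
for all regular functions $A,B,A_1,\ldots,A_{k-2}$. For $k=1$ there is no condition.
\end{definition}

This is the case $p=2$ of the Hodge index inequality assumed in \cite{li}, and we need no other case. Bergman fans are Hodge fans by \cite{ahk}. So are tropicalizations of irreducible subvarieties of a torus, by the Khovanskii--Teissier inequality.

For non-empty $S\subset[k]=\{1,\ldots,k\}$, let $p_S$ be the quotient map of $\Z^n$ (and of $\R^n$) by the common kernel of all linear forms in the polytopes $\Newt T_i$, $i\in S$. Then $T_i=M_i\circ p_S$ for $i\in S$, where the $M_i$ are regular functions whose sum has a full-dimensional Newton polytope.

\begin{definition}
A tuple of positive degree is \textit{reducible} if $\dim p_S(|F|)=|S|$ for some $S$ with $0<|S|<k$, and \textit{irreducible} otherwise. Its \textit{minimal model} is the tuple $(M_1,\ldots,M_k,\pi_*F)$, where $\pi=p_{[k]}$ and $T_i=M_i\circ\pi$.
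\end{definition}

A tuple and its minimal model have the same degree by the projection formula.

\begin{theorem}\label{main}
Fix $n$ and $d\geqslant1$, and consider the tuples $(T_1,\ldots,T_k,F)$ of degree $d$ in which $F$ is a spanning Hodge fan in $\R^n$.

1) If such a tuple is reducible, with $\dim p_S(|F|)=|S|$, then $p_S(|F|)$ is the support of a Hodge $|S|$-fan $G$, and the degree of the tuple $\bigl((M_i)_{i\in S},G\bigr)$ divides $d$.

2) The irreducible tuples have only finitely many minimal models up to isomorphism.
\end{theorem}

For $d=1$, Part 1 says that the tuple is a \textit{regular fibration} in the terminology of \cite{li}. Part 2 is the other alternative of the conjecture: the functions descend along a saturated lattice projection that takes $F$ to a member of a finite list depending only on $n$.

\begin{corollary}
Esterov's conjecture holds for all $k$ and $n$.
\end{corollary}

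The cases known before are those treated or recalled in \cite{li}: curves, surfaces, tuples with $T_1=\ldots=T_k$ of full-dimensional Newton polytope, and tropicalizations of generic complete intersections. For $F=\R^k$, Part 2 is the finiteness of irreducible tuples of lattice polytopes of given mixed volume \cite{galois}.

\begin{example}
The Hodge condition cannot be dropped. In $\R^2\times\R^2$, let $F_q$ be the sum of the diagonal with weight 1 and the plane $\R^2\times0$ with weight $q$. Take $T_1=\max(0,x_1,x_2)$ and $T_2=\max(0,y_1,y_2)$. The tuples $(T_1,T_2,F_q)$ have degree 1, are irreducible, coincide with their minimal models, and are pairwise non-isomorphic.
\end{example}

\textbf{Degree one.} It is also asked in \cite{li} how minimal models are related to Bergman fans, a question left open there already for surfaces. Write $\one$ for a vector with all coordinates equal to 1.

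\begin{theorem}\label{one}
Let $(T_1,\ldots,T_k,F)$ be one of the minimal models of Theorem \ref{main}(2) with $d=1$.

1) There is a finite set with a partition $E=E^1\sqcup\ldots\sqcup E^c$, and an identification of the ambient lattice with $\bigoplus_a\Z^{E^a}/\Z\one$, such that
$$T_i=\max_{e\in E_i}x_e-x_{e_i}.$$
Here $e_i\in E_i$, every set $E_i$ lies in one block $E^a$, and every block contains some $E_i$.

2) If $c=1$, then $F$ is the Bergman fan of a matroid on $E$.

3) If $k=2$, then, whatever $c$ is, $F$ is the image of the Bergman fan of a matroid on $E$ under the projection $\R^E/\R\one\to\bigoplus_a\R^{E^a}/\R\one$, and this projection is injective on that fan.
\end{theorem}

Thus the equation $T_1\cdots T_k\cdot F=1$ forces an irreducible minimal model to be a Bergman fan whenever its Newton polytopes cannot be divided into two groups with complementary spans. For $F=\R^k$ we recover the classification of irreducible tuples of polytopes of mixed volume 1 by A. Esterov and G. Gusev \cite{eg}; see Section 4.

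\textbf{Euler characteristic.} For $r<k$, the Euler characteristic of the complete intersection of $T_1,\ldots,T_r$ on $F$ is
$$\chi=(-1)^{k-r}\sum_{\gamma_i\geqslant1,\ \sum\gamma_i=k}T_1^{\gamma_1}\cdots T_r^{\gamma_r}\cdot F.$$
Another question of Esterov recalled in \cite{li} is to classify such intersections with small $|\chi|$. We obtain the following finiteness statement.

\begin{corollary}
Fix $n$ and $d$. Consider the collections $(T_1,\ldots,T_r,F)$, where $F$ is a spanning Hodge $k$-fan in $\R^n$, $r<k$, $0<|\chi|\leqslant d$, and $\dim p_S(|F|)>|S|$ for all non-empty $S\subset[r]$. Their images under $p_{[r]}$ form finitely many isomorphism classes.
\end{corollary}

\textsc{Proof.} Append $k-r$ copies of $T_1+\ldots+T_r$. The resulting tuple has degree between 1 and $(k-r)!\,d$. In particular $\dim p_{[r]}(|F|)=k$, so this tuple is irreducible, and Theorem \ref{main}(2) applies. $\quad\Box$

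\section{Projections of Hodge fans.}

\textbf{Corner loci.} A \textit{PL function} is a continuous function on $\R^n$ that is linear, with rational coefficients, on the cones of a complete rational fan. A convex PL function becomes regular after we multiply it by a positive integer and subtract a linear form. We call it \textit{big} if its Newton polytope is full-dimensional. Every PL function is a difference of two big ones.

Given a tropical cycle and finitely many PL functions, there is a complete unimodular fan that contains the cycle as a subfan, on whose cones the functions are linear, and which carries a strictly convex PL function. We call such a fan \textit{adapted}. A strictly convex function is big.

We use the following standard properties of corner loci, see \cite{ar} and \cite{fs}. Cycles may have rational weights.

\begin{itemize}
\item[(a)] The product $\varphi_1\cdots\varphi_j\cdot F$ is symmetric and multilinear in the PL functions $\varphi_i$. It is supported in $|F|$, vanishes if some $\varphi_i$ is linear, and has non-negative weights if all $\varphi_i$ are convex.
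\item[(b)] If a curve $C$ has primitive ray generators $u_e$ with weights $w_e$, then $\varphi\cdot C=\sum_ew_e\varphi(u_e)$.
\item[(c)] For a lattice map $p$ and a cycle $Z$, we have $p_*\bigl((\varphi\circ p)\cdot Z\bigr)=\varphi\cdot p_*Z$. Only the maximal cones on which $p$ is injective contribute to $p_*Z$, each with its weight multiplied by a lattice index.
\item[(d)] An $r$-dimensional cycle $Z$ is zero if $\varphi_1\cdots\varphi_r\cdot Z=0$ for all PL functions $\varphi_i$.
\end{itemize}

We shall repeatedly use two consequences.

\begin{itemize}
\item[(e)] If $A_2,\ldots,A_k$ are convex, then $\varphi\cdot A_2\cdots A_k\cdot F$ is monotone in the restriction of $\varphi$ to $|F|$. This follows from (a) and (b). Every convex $A$ satisfies $A\leqslant cL+\ell$ for a given big $L$, some $c>0$ and some linear $\ell$. So a positive intersection number of convex functions remains positive when any factor is replaced with a big one.
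\item[(f)] If $L$ is strictly convex on an adapted fan, then $L^j\cdot F$ has a positive weight on every $(k-j)$-dimensional cone of $F$. Indeed, for every cone $\tau$ one can subtract a linear form so that $L$ vanishes on $\tau$ and is positive elsewhere. The weight of $\tau$ in the corner locus is then a sum of positive terms, and we use induction on $j$.
\end{itemize}

\textbf{Intersection forms.} From now on $F$ is a Hodge $k$-fan, unless stated otherwise. For convex $A_1,\ldots,A_{k-2}$, the \textit{form of the surface} $Z=A_1\cdots A_{k-2}\cdot F$ is the bilinear form $Q(\varphi,\psi)=\varphi\cdot\psi\cdot Z$ on PL functions. It is non-negative on pairs of convex functions. The next lemma is the classical linear algebra of the Hodge index theorem; for mixed volumes, Part 2 can be found in \cite{fgm}.

\begin{lemma}\label{hodge}
1) If $Q(h,h)>0$ and $Q(h,\varphi)=0$, then $Q(\varphi,\varphi)\leqslant0$. If moreover $Q(\varphi,\varphi)=0$, then $\varphi$ is in the kernel of $Q$.

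2) For convex $h,A,B$, we have $Q(h,h)\,Q(A,B)\leqslant2\,Q(h,A)\,Q(h,B)$.
\end{lemma}

\textsc{Proof.} 1) It suffices to work in the space $W$ of functions that are linear on the cones of an arbitrary fan adapted to $h$ and $\varphi$. A strictly convex $L$ is an interior point of the cone of convex functions in $W$. For convex $A,B\in W$ and small $\varepsilon>0$, we have $0\leqslant\varepsilon^2Q(A,B)\leqslant Q(L,L)$. Since $Q\ne0$ on $W$, this gives $Q(L,L)>0$.

If $Q(L,\psi)=0$, then the Hodge inequality for the convex functions $L$ and $L+\varepsilon\psi$ reads $Q(\psi,\psi)\leqslant0$. So $Q$ is negative semidefinite on a hyperplane, and cannot be positive definite on a plane. Hence it is negative semidefinite on $h^\perp$. If $Q(\varphi,\varphi)=0$, then $\varphi$ is orthogonal to $h^\perp$ by the Cauchy--Schwarz inequality, and thus to all of $W$.

2) We may assume $q=Q(h,h)>0$. Write $A=ah+A'$ and $B=bh+B'$ with $A',B'\in h^\perp$ and $a,b\geqslant0$. Then $-Q(A',A')\leqslant a^2q$ and $-Q(B',B')\leqslant b^2q$. By Cauchy--Schwarz, $Q(A,B)=abq+Q(A',B')\leqslant2abq$. $\quad\Box$

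\textbf{Images.} The image of an arbitrary tropical fan under a projection need not be pure-dimensional, and need not carry preferred weights. For Hodge fans it does.

\begin{theorem}\label{proj}
Let $p:\Z^n\to\Z^m$ be surjective, and let $r=\dim p(|F|)\geqslant1$. There is a Hodge $r$-fan $G$ with the support $p(|F|)$, such that
$$p_*(A_1\cdots A_{k-r}\cdot F)=e(A_1,\ldots,A_{k-r})\,G$$
for all convex $A_i$. The factor $e$ is an integer if the $A_i$ are regular, and is positive if they are big.
\end{theorem}

\textsc{Proof.} We denote a function on $\R^m$ and its pull-back by the same letter, and call it a \textit{base function}. By (c), an intersection number on $F$ vanishes if it contains $r+1$ base functions.

Let $L$ be strictly convex on a fan adapted to $F$. This fan is simplicial, so $p$ is injective on some $r$-dimensional cone of $F$. By (f), the cycle $G_0=p_*(L^{k-r}\cdot F)$ is non-zero. For base functions $M_i$ put
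$$f(\mathbf M;\mathbf A)=M_1\cdots M_r\cdot A_1\cdots A_{k-r}\cdot F.$$
By (c), (e) and (f), this number is positive whenever the $M_i$ are big on $\R^m$ and the $A_i$ are big on $\R^n$.

\textit{Proportionality.} Assume $r<k$, since otherwise there are no functions $A_i$ to vary. Take big $\mathbf M$, big $\mathbf A$, and one more big base function $M_1'$. Let $Q$ be the form of the surface $M_2\cdots M_r\cdot A_2\cdots A_{k-r}\cdot F$. It vanishes on pairs of base functions. Put
$$t=Q(M_1',A_1)/Q(M_1,A_1),\qquad\varphi=M_1'-tM_1,\qquad h=M_1+A_1.$$
Then $Q(h,h)>0$ and $Q(h,\varphi)=Q(\varphi,\varphi)=0$, so $\varphi$ is in the kernel of $Q$ by Lemma \ref{hodge}. Hence the ratio
$$f(M_1',M_2,\ldots,M_r;\mathbf A)\,/\,f(M_1,M_2,\ldots,M_r;\mathbf A)$$
does not change when $A_1$ is replaced with another big function. By symmetry, it does not depend on $\mathbf A$ at all.

Changing the $M_i$ one at a time, we see that $f(\mathbf M;\mathbf A)/f(\mathbf M;L,\ldots,L)$ is a positive number $\beta(\mathbf A)$ independent of $\mathbf M$. Big functions span all PL functions, so (c) and (d) give $p_*(A_1\cdots A_{k-r}\cdot F)=\beta(\mathbf A)\,G_0$. By multilinearity, this push-forward is a multiple of $G_0$ for arbitrary $A_i$.

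Let $G$ be the positive multiple of $G_0$ with coprime integer weights. The assertions about $e$ follow. The Hodge inequality for $G$ is that for $F$, with $k-r$ of the fixed factors equal to $L$.

\textit{Support.} Clearly $|G|\subset p(|F|)$. Suppose that a rational ray $\rho\subset p(|F|)$ is not in $|G|$. Take a fan in $\R^m$ that is adapted to $G$ and has $\rho$ as a ray, and let $M$ be strictly convex on it. Let $\varphi\geqslant0$ be linear on its cones, positive on $\rho\setminus\{0\}$, and zero on the other rays. Then $\varphi$ vanishes on $|G|$, and $M\pm\varepsilon\varphi$ are convex for small $\varepsilon$.

Now choose $L$ strictly convex on a fan in $\R^n$ adapted to $F$ and $\varphi$, and put
$$a_j=\varphi\cdot M^{j-1}\cdot L^{k-j}\cdot F\geqslant0,\qquad j=1,\ldots,r.$$
The function $\varphi$ is positive on some ray of $F$, so $a_1>0$ by (b) and (f). On the other hand, $a_r$ is a multiple of $\varphi\cdot M^{r-1}\cdot G=0$. Pick $j<r$ with $a_j>0$ and $a_{j+1}=0$, and let $Q$ be the form of the surface $M^{j-1}\cdot L^{k-j-1}\cdot F$.

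We have $Q(\varphi,M)=a_{j+1}=0$. Since $Q(\varphi,M\pm\varepsilon\varphi)\geqslant0$ by (e), we also have $Q(\varphi,\varphi)=0$. Finally, $Q(M,M)>0$ by (e), because $M^r\cdot L^{k-r}\cdot F>0$ and $j+1\leqslant r$. Lemma \ref{hodge} now gives $a_j=Q(\varphi,L)=0$, a contradiction. $\quad\Box$

\section{Fibrations and finiteness.}

Fix a tuple $(T_1,\ldots,T_k,F)$ of degree $d>0$. Write $T_I=\prod_{i\in I}T_i$ for the intersection product, and put
$$C_j=T_{[k]\setminus\{j\}}\cdot F,\qquad d_{ij}=T_i\cdot C_j.$$
Thus $d_{jj}=d$, and $d_{ij}$ is the degree of the tuple in which $T_j$ is replaced with $T_i$.

\textbf{Vanishing of intersection numbers.}

\begin{lemma}\label{van}
Let $S\subset[k]$ have $s<k$ elements, let $L$ be big, and let $M$ be a convex function such that $M\cdot C_j=0$ for all $j\notin S$.

1) We have $M\cdot T_S\cdot L^{k-s-1}\cdot F=0$.

2) If $S\ne\varnothing$ and $M=\sum_{i\in S}T_i$, then $\dim p_S(|F|)=s$.
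\end{lemma}

\textsc{Proof.} 1) We prove by induction on $|J|$ that
$$M\cdot L^{|J|-1}\cdot T_{[k]\setminus J}\cdot F=0$$
for every non-empty $J\subset[k]\setminus S$. For $|J|=1$ this is the assumption. Otherwise take distinct $i,j\in J$, and let $Q$ be the form of the surface $L^{|J|-2}\cdot T_{[k]\setminus J}\cdot F$. By induction, $Q(M,T_i)=Q(M,T_j)=0$. By (e), $Q(T_i,T_j)>0$, so $h=T_i+T_j$ has positive square. Since $Q(M,M)\geqslant0$, Lemma \ref{hodge} gives $Q(M,L)=0$, as required.

2) Assume $S=[s]$. We claim that
$$M^a\cdot T_a\cdots T_s\cdot L^{k-s-1}\cdot F=0\qquad\mbox{for }a=1,\ldots,s+1.$$
The case $a=1$ is Part 1. To pass from $a$ to $a+1$, let $Q$ be the form of the surface $M^{a-1}\cdot T_{a+1}\cdots T_s\cdot L^{k-s-1}\cdot F$. We know that $Q(M,T_a)=0$ and $Q(T_a,T_a)\geqslant0$. If $Q(M,M)$ were positive, $T_a$ would be in the kernel of $Q$. But $Q(T_a,L)\geqslant T_S\cdot L^{k-s}\cdot F>0$. So $Q(M,M)=0$, which proves the claim.

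Let $r=\dim p_S(|F|)$. We have $r\geqslant s$, because otherwise $d=0$ by (c). The function $M$ is the pull-back of a big function under $p_S$, so $M^r\cdot L^{k-r}\cdot F>0$ by Theorem \ref{proj}. If $r>s$, then (e) gives $M^{s+1}\cdot L^{k-s-1}\cdot F>0$, contrary to the claim. $\quad\Box$

\textbf{The degree of an irreducible tuple.} As in the finiteness theorem for polytopes in \cite{galois}, we turn lower bounds coming from integrality into upper bounds by means of the quadratic inequality. The positivity in Part 1 below is akin to the M-convexity of supports of Lorentzian polynomials \cite{bh}, but we prove it directly.

\begin{proposition}\label{bound}
Suppose that the tuple is irreducible.

1) For all $i,j$, we have $1\leqslant d_{ij}\leqslant d^2$.

2) The function $T=T_1+\ldots+T_k$ satisfies $T^k\cdot F\leqslant2^{k(k-1)/2}\,k^k\,d^{k+1}$.
\end{proposition}

\textsc{Proof.} 1) Fix $j$, and suppose that $S=\{i\,|\,d_{ij}=0\}$ is not empty. Note that $j\notin S$. Take $i\in S$ and $l\notin S\cup\{j\}$. Lemma \ref{hodge}(2) for the surface $T_{[k]\setminus\{j,l\}}\cdot F$ and the functions $h=T_l$, $A=T_i$, $B=T_j$ reads
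$$d_{lj}\,d_{il}\leqslant2\,d_{ij}\,d=0.$$
Since $d_{lj}>0$, we get $d_{il}=0$. Thus $d_{il}=0$ for all $i\in S$ and $l\notin S$, and the tuple is reducible by Lemma \ref{van}(2).

This contradiction shows that all $d_{ij}$ are positive integers. The upper bound follows from the Hodge inequality $d_{ij}d_{ji}\leqslant d^2$.

2) Put $b(I)=T^{|I|}\cdot T_{[k]\setminus I}\cdot F\geqslant d$. Then $b(\varnothing)=d$, and $b(\{j\})\leqslant kd^2$ by Part 1. For distinct $i,j\notin I$, Lemma \ref{hodge}(2) with $h=T$, $A=T_i$, $B=T_j$ gives
$$\frac{b(I\cup\{i,j\})}{b(I\cup\{i\})}\leqslant2\,\frac{b(I\cup\{j\})}{b(I)}.$$
Hence $b(I\cup\{j\})/b(I)\leqslant2^{|I|}kd$. Multiply these inequalities for $I=[j-1]$ over $j=1,\ldots,k$. $\quad\Box$

\textbf{Fans of bounded degree.} The next statement does not require the Hodge condition. For $F=\R^m$ it is the finiteness of lattice polytopes of bounded volume \cite{lz}.

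\begin{proposition}\label{fin}
Fix $m$ and $D$. Up to isomorphism, there are finitely many pairs consisting of a spanning tropical $k$-fan $F$ in $\R^m$ and a big regular function $T$ with $T^k\cdot F\leqslant D$.
\end{proposition}

\textsc{Proof.} We first bound the polytope $P=\Newt T$. The curve $C=T^{k-1}\cdot F$ spans $\R^m$. Indeed, a non-zero rational linear form $\ell$ does not vanish on $|F|$. So $|\ell|\cdot L^{k-1}\cdot F>0$ for suitable $L$ by (b) and (f), and then $|\ell|\cdot C>0$ by (e).

Let $u_e$ and $w_e$ be the primitive generators and the weights of the rays of $C$. For every $y\in P$, balancing and (b) give
$$\sum_ew_e\bigl(T(u_e)-\langle y,u_e\rangle\bigr)=T\cdot C\leqslant D,\eqno{(*)}$$
and all terms of the sum are non-negative. So $P$ has width at most $D$ with respect to every $u_e$.

Choose linearly independent $u_1,\ldots,u_m$ among the $u_e$. The map $y\mapsto(\langle y,u_i\rangle)_i$ identifies the lattice of linear forms with a sublattice $\Lambda\subset\Z^m$, and takes $P$ into a cube of side $D$. The volume of $P$ is at least $1/m!$, so the index of $\Lambda$ is at most $m!\,D^m$. This leaves finitely many possibilities for $\Lambda$. Since $0\in P$, it also leaves finitely many possibilities for the image of $P$. We may therefore assume that $T$ is fixed.

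There is a constant $c$, depending only on $T$, such that every function $\max(0,x_i)$ is at most $cT$ plus a linear form. For a $k$-element set $I\subset[m]$, the push-forward of $F$ to the coordinate space $\R^I$ is balanced and full-dimensional, so it has a constant weight $a_I$. By (c) and (e),
$$a_I=\Bigl(\prod_{i\in I}\max(0,x_i)\Bigr)\cdot F\leqslant c^kD.$$
Let $\sigma$ be a maximal cone of $F$ of weight $w$, and let $\Delta_I$ be the Pl\"ucker coordinates of a lattice basis of its span. This cone contributes $w|\Delta_I|$ to the weight $a_I$, so $w|\Delta_I|\leqslant c^kD$ for all $I$. Hence the weights of $F$ are bounded, and the spans of its maximal cones belong to a finite list of $k$-dimensional subspaces that does not depend on $F$.

Fix a complete fan $\Sigma$ in which every subspace from this list is a union of cones. If $\tau\in\Sigma$ is $k$-dimensional, then the only subspace from the list that can meet its relative interior is the span of $\tau$. So the balancing condition forces the weight of $F$ to be constant, possibly zero, on $\tau$. Thus $F$ is a subfan of $\Sigma$ with bounded weights. $\quad\Box$

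\textbf{Proof of Theorem \ref{main}.}

1) Apply Theorem \ref{proj} to $p_S$. It gives a Hodge fan $G$ with the support $p_S(|F|)$, such that $(p_S)_*(T_{[k]\setminus S}\cdot F)=eG$ for an integer $e$. By (c), we have $d=e\cdot\bigl(\prod_{i\in S}M_i\cdot G\bigr)$.

2) Let $\pi=p_{[k]}$. Since $d>0$, we have $\dim\pi(|F|)=k$. By Theorem \ref{proj}, $\pi_*F$ is a Hodge fan with the support $\pi(|F|)$. So it is spanning in a space of dimension $m\leqslant n$.

The function $M=M_1+\ldots+M_k$ is big, and $M^k\cdot\pi_*F$ is bounded in terms of $n$ and $d$ by Proposition \ref{bound}(2). By Proposition \ref{fin}, there are finitely many pairs $(M,\pi_*F)$ up to isomorphism. Each of them gives finitely many tuples, because every $\Newt M_i$ is a lattice polytope contained in $\Newt M$. $\quad\Box$

\section{Minimal models of degree one.}

Let $(T_1,\ldots,T_k,F)$ be as in Theorem \ref{one}, with the ambient space $\R^m$. By the preceding proof, this tuple is itself irreducible, $F$ is a spanning Hodge fan, and $\sum T_i$ is big.

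\textbf{The common curve.}

\begin{lemma}\label{curve}
The curves $C_1,\ldots,C_k$ coincide and span $\R^m$.
\end{lemma}

\textsc{Proof.} By Proposition \ref{bound}(1), all $d_{ij}$ equal 1. For $i\ne j$, let $Q$ be the form of the surface $T_{[k]\setminus\{i,j\}}\cdot F$. Then $Q(T_i,T_i)=Q(T_i,T_j)=Q(T_j,T_j)=1$, so $T_i-T_j$ is in the kernel of $Q$ by Lemma \ref{hodge}. By (d), this means that $C_i=C_j$.

Suppose that a rational linear form $\ell$ vanishes on this curve. Lemma \ref{van}(1) with $S=\varnothing$ gives $|\ell|\cdot L^{k-1}\cdot F=0$ for every big $L$. By (b) and (f), $\ell$ vanishes on $|F|$, so $\ell=0$. $\quad\Box$

\textbf{Proof of Theorem \ref{one}.}

1) Let $C$ be the common curve and $E$ the set of its rays, with primitive generators $u_e$ and weights $w_e$. Denote the standard basis of $\Z^E$ by $(\varepsilon_e)$. By Lemma \ref{curve}, the map
$$\iota(y)=\bigl(-w_e\langle y,u_e\rangle\bigr)_{e\in E}$$
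embeds the lattice of linear forms into $\Z^E$. Put $t_i=\bigl(w_eT_i(u_e)\bigr)_{e\in E}$.

For a lattice point $y\in\Newt T_i$, the vector $\iota(y)+t_i$ has non-negative integer entries. As in $(*)$, their sum is $T_i\cdot C=1$, so this vector is one of the $\varepsilon_e$. In particular, taking $y=0$, we get $t_i=\varepsilon_{e_i}$ for some $e_i\in E$. Thus
$$\iota(\Newt T_i)=\mathop{\rm conv}\{\varepsilon_e-\varepsilon_{e_i}\,|\,e\in E_i\}$$
for a subset $E_i\subset E$ containing $e_i$.

Let $E^1,\ldots,E^c$ be the connected components of the hypergraph on $E$ with the edges $E_1,\ldots,E_k$. The vertices of the polytopes $\iota(\Newt T_i)$ generate the lattice $\Lambda$ of all vectors in $\Z^E$ with zero sum on each block $E^a$. The image of $\iota$ contains $\Lambda$, and has the same rank because $\sum T_i$ is big. Since $\Lambda$ is saturated in $\Z^E$, the image of $\iota$ equals $\Lambda$.

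Dualizing, we identify $\Z^m$ with $\bigoplus_a\Z^{E^a}/\Z\one$, and $T_i$ takes the stated form. Under this identification $w_eu_e$ is the class of $-\varepsilon_e$. It is non-zero, so no block is a singleton, and every block contains some $E_i$.

2) For $c=1$, fix $e_0\in E$ and put $H=\max_{e\in E}x_e-x_{e_0}$. This function is big, and $H\cdot C=\sum_eH(-\varepsilon_e)=1$. So the tuple $(H,T_2,\ldots,T_k,F)$ has degree 1. It is irreducible, because $p_S$ is unchanged for $1\notin S$ and is the identity for $1\in S$.

By Lemma \ref{curve}, all curves of this new tuple equal the first of them, which is still $T_2\cdots T_k\cdot F=C$. We can therefore replace $T_2$ with $H$ in the same way, and so on. After $k$ steps we get $H^k\cdot F=1$, and $F$ is a Bergman fan by Fink's theorem.

3) For $k=2$, it remains to treat the case $c=2$, in which the blocks are $E_1$ and $E_2$. The projection $\R^E/\R\one\to\R^{E_1}/\R\one\oplus\R^{E_2}/\R\one$ has the integer coordinate $x_{e_1}-x_{e_2}$ on its fibers. Let $\widetilde F$ be the graph
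$$x_{e_1}-x_{e_2}=T_2-T_1$$
over $F$, with the weights of $F$. The failure of a graph to be balanced is measured by the corner locus of the function (see \cite{ar}). Here $(T_2-T_1)\cdot F=C_1-C_2=0$, so $\widetilde F$ is a tropical fan.

On $\widetilde F$ we have $\max_{e\in E_1}x_e=\max_{e\in E_2}x_e$, so $H=\max_{e\in E}x_e-x_{e_1}$ coincides with $T_1$ there. Hence $H^2\cdot\widetilde F=T_1^2\cdot F=1$, and $\widetilde F$ is a Bergman fan by Fink's theorem. $\quad\Box$

\textbf{Remarks.}

\begin{remark}
Suppose that $c\geqslant2$, and let $S_a=\{i\,|\,E_i\subset E^a\}$. Irreducibility gives $|E^a|-1>|S_a|$ for every $a$, so $m\geqslant k+c$. Thus the fan in Theorem \ref{one} is a Bergman fan whenever its codimension is 0 or 1. In codimension 0 we find that the polytopes of an irreducible tuple of mixed volume 1 are translates of faces of one unimodular simplex, which is the theorem of \cite{eg}.
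\end{remark}

\begin{example}
In codimension 2, a minimal model need not be a Bergman fan. The Bergman fan of six generic lines in the projective plane consists of the points of $\R^6/\R\one$ at which the maximal coordinate is attained at least four times. Let $F$ be its push-forward to $\R^3/\R\one\oplus\R^3/\R\one$, and put $T_1=\max(x_1,x_2,x_3)-x_1$, $T_2=\max(x_4,x_5,x_6)-x_4$.

On the Bergman fan, both partial maxima equal the total one. So the projection is injective on it, and $T_i\cdot T_j\cdot F=1$ for all $i,j$. Thus $(T_1,T_2,F)$ is an irreducible minimal model with $c=2$. The link of $F$ is the complete graph on six vertices, with first Betti number 10. The link of a Bergman surface in $\R^4$ has first Betti number at most 6, since this number is the absolute value of the M\"obius invariant of a rank 3 matroid on five elements \cite{ak}. So $F$ is not a Bergman fan in any coordinates.
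\end{example}

Theorem \ref{one} determines the functions $T_i$ in all cases, but for $k\geqslant3$ and $c\geqslant2$ it does not identify the fan. We leave this refinement of the conjecture open.

\begin{question}
Is the fan $F$ of Theorem \ref{one} always the push-forward of the Bergman fan of a matroid on $E$?
\end{question}

\end{document}
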